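\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand{\la}{\lambda}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\zez}{\bbz/e\bbz}
\newcommand{\call}{\mathcal L}
\newcommand{\no}{\mathsf N}
\newcommand{\ea}{\mathsf E}
\newcommand{\rg}[1]{\mathcal R_{#1}}
\newcommand{\ee}[1]{\mathbf e_{#1}}
\newcommand{\ff}[1]{\mathbf f_{#1}}
\newcommand{\mule}{\operatorname{m}_e}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\reg}{reg}

\title{Crystals, regularisation and the boundary of a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

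\begin{abstract}
Fayers proved that Millan Berdasco's regularisation maps are isomorphisms
between partition models for the basic crystal of $\widehat{\mathfrak{sl}}_e$,
and deduced an algorithm for the Mullineux map. We give a short proof of this
theorem from the definitions. The idea is to read signatures from the corners
of the boundary of a Young diagram, and to let the crystal operators construct
the bijection.
\end{abstract}

\tableofcontents

\section{Introduction}

The crystal of the basic representation of $\widehat{\mathfrak{sl}}_e$ has many
realisations in which the vertices are partitions. The best known is that of
Misra and Miwa \cite{mimi}, on the $e$-restricted partitions; there is a
conjugate version on the $e$-regular partitions. Berg \cite{berg} constructed
another, which is carried to the $e$-regular one by the regularisation map of
James \cite{james}. Fayers \cite{f1} then placed all three in a family indexed
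by \emph{arm sequences}, and Sam and Tingley \cite{st} explained this family
using quiver varieties.

Each rational number $y\in[1,e-1]$ gives two adjacent members of the family.
The main theorem of Fayers's paper \cite{f2} is that the generalised
regularisation of Millan Berdasco \cite{dmb} is an isomorphism from one to the
other. Letting $y$ vary, he obtains isomorphisms between all the models, and a
way to compute the Mullineux map.

The proof in \cite{f2} has two halves. The first shows that regularisation is a
bijection between the two vertex sets. It rests on Millan Berdasco's theorem
that every partition has a regularisation, which is proved by analysing an
algorithm on the abacus, and on an induction showing that the number of ``bad''
hooks is constant on each ladder class. The second half compares signatures,
using another induction to count addable and removable nodes, followed by a
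rearrangement of signs.

In this paper we give a simpler proof, in which the first half is not needed.
Every vertex can be reached from the empty partition, so once the signatures
have been compared, a partner for each vertex is found by following the same
arrows in the other crystal. Neither the existence theorem nor the count of bad
hooks plays any part. The second half also becomes shorter when it is expressed
in terms of the boundary path: the induction is replaced by a direct count of
steps, and the signs are already in the required order. The same description
gives quick proofs of the two properties of the crystals which \cite{f2} quotes
from \cite{f1}. We include these, so that our proof of the main theorem
(Theorem~\ref{main}) depends on no earlier result.

Several of the ideas we use are due to others. Studying the boundary path
modulo a translation is the method of Loehr and Warrington \cite{lw}, which
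Vidalis \cite{vid} refined to take account of residues. Shifting each removable
node one place along its diagonal and cancelling it against an addable node is
how Tingley \cite{ting} relates the case $y=e/2$ to Nakajima's monomial
crystal; this is extended in \cite{st}, and the same cancellation is central to
the second half of the proof in \cite{f2}. Lemma~\ref{unique} is a version for
paths of a uniqueness lemma in \cite[Section~3]{dmb}.

\section{Partitions}

In this section we set out our notation, and translate hooks and ladders into
the language of paths.

\subsection{Young diagrams and hooks}

An integer $e\geqslant2$ is fixed throughout, and $\bbn=\{1,2,\dots\}$. Elements
of $\bbz^2$ are called \emph{points}, and elements of $\bbn^2$ are called
\emph{nodes}. The point $(r,c)$ has \emph{content} $c-r$ and \emph{residue}
$c-r+e\bbz$, and an \emph{$i$-node} is a node of residue $i$.

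We identify a partition $\la$ with its Young diagram
$\{(r,c)\in\bbn^2\mid c\leqslant\la_r\}$, drawn in the English way. We write
$|\la|$ for its size, $\la'$ for its conjugate, and $\varnothing$ for the empty
partition. A node is \emph{addable} or \emph{removable} if adding it to $\la$,
or removing it from $\la$, produces another partition. Each node $(r,c)\in\la$
determines a \emph{hook}, with \emph{arm length} $\la_r-c$ and \emph{length}
$\la_r-c+\la'_c-r+1$.

\subsection{The boundary}

Put $\no=(-1,0)$, $\ea=(0,1)$ and $\delta=\ea-\no=(1,1)$, and picture the point
$(r,c)$ at the top left corner of the box in row $r$ and column $c$. The
\emph{boundary} of $\la$ is the doubly infinite path which comes up the left
edge of the quadrant, follows the rim of $\la$, and leaves along the top edge.
It consists of
\begin{itemize}
\item an \emph{east step} $\ea$ starting at $(\la'_c+1,c)$, for each column
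$c\in\bbn$, and
\item a \emph{north step} $\no$ ending at $(r,\la_r+1)$, for each row
$r\in\bbn$.
\end{itemize}
Every step increases content by $1$, so the boundary has one point of each
content.

A point of the boundary is a \emph{positive corner} if the path turns there
from north to east, and a \emph{negative corner} if it turns from east to
north. The positive corners are the addable nodes, and the negative corners are
the points $p+\delta$ with $p$ a removable node. Adding a node $p$ to $\la$
replaces the positive corner $p$ with the negative corner $p+\delta$, and moves
no other point of the boundary.

\begin{eg}
The partition $(5,1)$ has positive corners $(3,1)$, $(2,2)$, $(1,6)$ and
negative corners $(3,2)$, $(2,6)$.
\[
\begin{tikzpicture}[scale=.6]
\draw[gray](1,-2)grid(6,-1);
\draw[gray](1,-3)grid(2,-2);
\draw[very thick,->](1,-4.3)--(1,-3)--(2,-3)--(2,-2)--(6,-2)--(6,-1)--(7.8,-1);
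\foreach\u/\v in{1/3,2/2,6/1}
 {\fill(\u,-\v)circle(.11);\node at(\u+.35,-\v-.35){\scriptsize$+$};}
\foreach\u/\v in{2/3,6/2}
 {\fill(\u,-\v)circle(.11);\node at(\u+.35,-\v-.35){\scriptsize$-$};}
\end{tikzpicture}
\]
\end{eg}

The step for column $c$ precedes the step for row $r$ exactly when
$(r,c)\in\la$. So we can regard a hook as a pair consisting of an east step
$p\to p^*$ and a later north step $q\to q^*$. If the hook has length $h$ and
arm length $a$, then
\begin{equation}\label{hook}
q-p=(a+1-h,\,a+1),\qquad q^*-p^*=q-(p+\delta)=(a-h,\,a).
\end{equation}

\subsection{Ladders and regularisation}\label{regsec}

Let $y\in[1,e-1]$ be a rational number with denominator $z$. A \emph{ladder}
(in full, an $(ez,yz)$-ladder) is a coset of $\bbz(yz-ez,yz)$ in $\bbz^2$.
Since $yz-ez<0<yz$, a ladder contains only finitely many nodes. We call two
partitions \emph{equivalent}, and write $\la\sim\mu$, if
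$|\la\cap\call|=|\mu\cap\call|$ for all ladders $\call$.

\begin{lemma}\label{steps}
Suppose $\la\sim\mu$, and choose a ladder $\call$ and a direction, north or
east. The boundaries of $\la$ and $\mu$ have the same finite number of steps in
this direction starting in $\call$, and the same number ending in $\call$.
\end{lemma}

\begin{proof}
Let $X=\bbn^2\setminus\la$. The number of elements of $X$ in any ladder is
finite, and depends only on the equivalence class of $\la$. East steps start at
the top nodes of the columns of $X$, so the number starting in $\call$ is
$|X\cap\call|-|X\cap(\call+\no)|$. North steps end at the leftmost nodes of the
rows of $X$, so the number ending in $\call$ is
$|X\cap\call|-|X\cap(\call-\ea)|$. The other two counts are obtained by
translating $\call$.
\end{proof}

A partition is \emph{$(ez,yz)$-regular} if for no $t\in\bbn$ does it have a
hook of length $ezt$ and arm length $yzt-1$. It is \emph{$(ez,yz)$-restricted}
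if the same holds with arm length $yzt$. By \eqref{hook}, the first condition
forbids the hooks whose two steps \emph{start} in the same ladder, and the
second forbids the hooks whose two steps \emph{end} in the same ladder.

\begin{lemma}\label{unique}
An equivalence class contains at most one $(ez,yz)$-regular partition. Only the
lexicographically least partition in the class can be $(ez,yz)$-restricted.
\end{lemma}

\begin{proof}
Take distinct partitions $\la\sim\mu$. Their boundaries agree until they
separate at some point $p$, where one goes east and the other north. By
Lemma~\ref{steps}, the one going east must take a later north step starting in
the ladder of $p$. So the corresponding partition is not $(ez,yz)$-regular.

Now let $r$ be minimal with $\la_r\ne\mu_r$, and suppose $\la_r>\mu_r$. The
boundaries agree from $q=(r,\la_r+1)$ onwards; that of $\la$ reaches $q$ by a
north step, and that of $\mu$ by an east step. By Lemma~\ref{steps}, $\la$ has
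an earlier east step ending in the ladder of $q$. So $\la$ is not
$(ez,yz)$-restricted.
\end{proof}

The \emph{$(ez,yz)$-regularisation} of $\la$ is the $(ez,yz)$-regular partition
equivalent to $\la$, and its \emph{$(ez,yz)$-restrictisation} is the
$(ez,yz)$-restricted partition equivalent to $\la$. The results of \cite{dmb}
show that these always exist, and are the most and least dominant members of
the class. We shall not use this: in the cases we need, existence will come out
of the proof.

\section{Crystals}

As in \cite{f2}, we treat a crystal as a directed graph with arrows labelled by
$\zez$, and an isomorphism as an isomorphism of labelled directed graphs. (The
maps we construct preserve the number of nodes of each residue, so they also
preserve weights.)

\subsection{Fayers's family of crystals}

For a real number $y\in[1,e-1]$, define sequences $A^{y+}$ and $A^{y-}$ by
\[
A^{y+}_t=\lfloor yt\rfloor,\qquad A^{y-}_t=\lceil yt\rceil-1\qquad(t\in\bbn).
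\]
We call these \emph{arm sequences}. (Fayers defines arm sequences by axioms,
and shows in \cite[Lemma~7.4]{f1} that the result is this list.) Let $A$ be one
of $A^{y\pm}$. A hook is \emph{illegal} if it has length $et$ and arm length
$A_t$ for some $t\in\bbn$, and $\rg A$ is the set of partitions without illegal
hooks.

Suppose $p$ and $q$ are distinct points of the same residue, named so that
$q-p=(m-et,m)$ with $t\geqslant0$. Taking $A_0=0$, we put $q\prec p$ if
$m\leqslant A_t$, and $p\prec q$ if not. If we define the \emph{depth} of a
point by $\dep(r,c)=yr+(e-y)c$, then
\begin{equation}\label{depth}
\dep q-\dep p=e(m-yt).
\end{equation}
So $\prec$ arranges the points of each residue by increasing depth, with ties
broken by decreasing content for $A^{y+}$ and by increasing content for
$A^{y-}$. In particular, it is a total order on the points of each residue, it
is invariant under translation, and $p\prec p+\delta$ for every $p$.

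To form the \emph{$i$-signature} of a partition $\la$, list its addable and
removable $i$-nodes in decreasing order under $\prec$, and write $+$ for each
addable node and $-$ for each removable node. Now cancel adjacent pairs $+-$
for as long as possible. This is the usual matching of brackets, so which signs
survive does not depend on the order of cancellation. We obtain $\ff i\la$ by
adding the node which gives the first surviving $+$, and $\ee i\la$ by removing
the node which gives the last surviving $-$; if there is no such sign, the
result is $0$. Adding an $i$-node changes its own sign and nothing else in the
$i$-signature, and so $\mu=\ff i\la$ if and only if $\la=\ee i\mu$. The crystal
$\rg A$ has an arrow $\la\stackrel i\to\mu$ whenever this holds.

\subsection{Corners and signatures}

We keep the arm sequence $A$ fixed. Write $p\lessdot q$ to mean that $p$ and
$q$ have the same residue and $p\prec q\prec p+\delta$. By translation
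invariance,
\begin{equation}\label{flip}
p\lessdot q\quad\Longleftrightarrow\quad q\lessdot p+\delta.
\end{equation}

\begin{lemma}\label{illegal}
For a hook with east step $p\to p^*$ and north step $q\to q^*$,
\[
\text{the hook is illegal}\quad\Longleftrightarrow\quad p\lessdot q
\quad\Longleftrightarrow\quad q^*\lessdot p^*.
\]
\end{lemma}

\begin{proof}
Each condition requires the length of the hook to be $et$ for some $t\in\bbn$.
If the arm length is $a$, then by \eqref{hook} the relation $p\prec q$ says
$a\geqslant A_t$, and $q\prec p+\delta$ says $a\leqslant A_t$. This gives the
first equivalence. For the second, translate the right-hand side of
\eqref{flip} by $\no$.
\end{proof}

The next lemma is the key to everything that follows.

\begin{lemma}\label{corners}
Suppose $\la\in\rg A$.
\begin{enumerate}
\item If $p$ is a positive corner and $q$ a negative corner of $\la$, then
$p\lessdot q$ does not hold.
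\item The $i$-signature of $\la$ is the sequence of signs of its corners of
residue $i$, listed in decreasing order under $\prec$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $p\lessdot q$, and apply Lemma~\ref{illegal}. If $p$ precedes $q$ on
the boundary, then the steps starting at $p$ and $q$ form an illegal hook. If
$q$ precedes $p$, then the steps ending at $q$ and $p$ do. This proves (1).

For a positive corner $p$ and a negative corner $q$ we also have
$q\ne p+\delta$, because their contents differ. So by (1), $p\prec q$ if and
only if $p\prec q-\delta$. Hence replacing each removable node $q-\delta$ with
the corner $q$ does not disturb the order, which proves (2).
\end{proof}

The next result is \cite[Propositions~6.1 and~6.3]{f1}. A reader who is content
to quote it, as is done in \cite{f2}, can go straight to Section~\ref{isosec}.

\begin{propn}\label{crystal}
\leavevmode
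\begin{enumerate}
\item The operators $\ee i$ and $\ff i$ map $\rg A$ into $\rg A\cup\{0\}$.
\item Every non-empty $\la\in\rg A$ equals $\ff i\nu$ for some $i\in\zez$ and
$\nu\in\rg A$.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Suppose $\mu=\ff i\la=\la\cup\{p\}$, and that one of $\la,\mu$ lies in
$\rg A$. Let $W$ be the set of boundary points $q$ with $p\lessdot q$, or
equivalently $q\lessdot p+\delta$. These points, and the steps on either side
of them, are common to the two boundaries.

We claim that $W$ contains no corner. Suppose it does, and use
Lemma~\ref{corners}. If $\la\in\rg A$, then the corner listed just before $p$
in the $i$-signature of $\la$ lies in $W$, and so is positive. But the first
surviving $+$ cannot come directly after another $+$. If $\mu\in\rg A$, then
the corner listed just after $p+\delta$ in the $i$-signature of $\mu$ lies in
$W$, and so is negative. But the last surviving $-$ cannot come directly before
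another $-$. This proves the claim.

By Lemma~\ref{illegal}, the illegal hooks which use one of the two altered
steps correspond to the following points of $W$, where ``earlier'' and
``later'' are relative to the altered point of the boundary:
\begin{itemize}
\item for $\la$, earlier points where an east step ends, and later points where
a north step starts;
\item for $\mu$, earlier points where an east step starts, and later points
where a north step ends.
\end{itemize}
Since $W$ contains no corner, these are the same points. All remaining hooks
are common to $\la$ and $\mu$. So the two partitions have equally many illegal
hooks, and both lie in $\rg A$.

(2) Depth increases along east steps and decreases along north steps. Since
$\la\ne\varnothing$, each positive corner is joined by a straight part of the
boundary to a negative corner, which is therefore deeper. So all the corners of
maximal depth are negative. If $i$ is the residue of one of them, then by
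Lemma~\ref{corners}(2) the $i$-signature begins with $-$. This sign survives,
and we can take $\nu=\ee i\la$.
\end{proof}

\subsection{Regularisation as a crystal isomorphism}\label{isosec}

We can now prove the main theorem of \cite{f2}.

\begin{thm}[Fayers]\label{main}
Let $y\in[1,e-1]$ be a rational number with denominator $z$. Then
$(ez,yz)$-regularisation is a crystal isomorphism from $\rg{A^{y+}}$ to
$\rg{A^{y-}}$, and its inverse is $(ez,yz)$-restrictisation.
\end{thm}

Write $A=A^{y+}$ and $B=A^{y-}$, and distinguish the operators of the two
crystals by superscripts. Ladders and equivalence are as in
Section~\ref{regsec}. The two arm sequences have the same depth function. Since
$yt$ is an integer exactly when $z$ divides $t$, equation \eqref{depth} shows
that two points lie in the same ladder exactly when they have the same residue
and the same depth.

\begin{propn}\label{match}
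Suppose $\la\in\rg A$ and $\mu\in\rg B$ are equivalent, and $i\in\zez$. Then
$\ff i^A\la$ and $\ff i^B\mu$ are either both $0$ or are equivalent partitions.
\end{propn}

\begin{proof}
By Lemma~\ref{corners}(2), the $i$-signature of either partition is a
concatenation of blocks, one for the corners in each ladder $\call$ of residue
$i$, in order of decreasing depth. If $p$ is a positive and $q$ a negative
corner in $\call$, then $q\prec p+\delta$ by comparing depths, so
Lemma~\ref{corners}(1) forces $q\prec p$. Thus the block for $\call$ has the
form $+^u-^v$.

Now $u-v$ is the number of east steps starting in $\call$ minus the number
ending in $\call$, so by Lemma~\ref{steps} it is the same for $\la$ and $\mu$.
After we cancel within each block, the two signatures are therefore identical,
block by block. So if either has a surviving $+$ then both do, and the nodes
added by $\ff i^A$ and $\ff i^B$ lie in the same ladder.
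\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $|\la|$ that each $\la\in\rg A$ is equivalent to a
member of $\rg B$. This is clear for $\varnothing$. Otherwise,
Proposition~\ref{crystal}(2) gives $\la=\ff i^A\nu$ with $\nu\in\rg A$, and by
induction $\nu\sim\xi$ for some $\xi\in\rg B$. Then $\la\sim\ff i^B\xi$ by
Proposition~\ref{match}, and $\ff i^B\xi\in\rg B$ by
Proposition~\ref{crystal}(1). In the same way, each member of $\rg B$ is
equivalent to a member of $\rg A$.

Since $A_{zt}=yzt$ and $B_{zt}=yzt-1$, the partitions in $\rg A$ are
$(ez,yz)$-restricted and those in $\rg B$ are $(ez,yz)$-regular. So by
Lemma~\ref{unique}, equivalence defines a bijection between $\rg A$ and
$\rg B$, which is regularisation in one direction and restrictisation in the
other. By Proposition~\ref{match} it preserves labelled arrows in both
directions.
\end{proof}

\begin{eg}
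Let $e=3$ and $y=2$. The partitions $\la=(3,2,1)\in\rg A$ and
$\mu=(5,1)\in\rg B$ are equivalent, and their signatures are made up of the
following blocks.
\[
\begin{array}{c|cc|cc|c}
\hline
\text{residue}&\multicolumn{2}{c|}{0+3\bbz}&\multicolumn{2}{c|}{1+3\bbz}&2+3\bbz\\
\text{depth}&9&6&10&7&8\\\hline
\la&{+}{-}&+&-&+&{+}{-}\\
\mu&&+&-&+&{+}{-}\\\hline
\end{array}
\]
For $i=0+3\bbz$ each operator adds a node of depth $6$, giving the equivalent
partitions $\ff i^A\la=(4,2,1)$ and $\ff i^B\mu=(5,2)$.
\end{eg}

\subsection{Composing the isomorphisms}

For completeness we deduce the two principal consequences of
Theorem~\ref{main}. From here on the arguments are essentially those of
\cite{f2}.

Termwise comparison totally orders the arm sequences: $A^{x\pm}<A^{y\pm}$ when
$x<y$, and $A^{y-}\leqslant A^{y+}$. Given $A\geqslant B$, say that
$y\in[1,e-1]\cap\bbq$ \emph{separates} $A$ and $B$ if $A\geqslant A^{y+}$ and
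$A^{y-}\geqslant B$. Write $\reg_y$ for $(ez,yz)$-regularisation, where $z$ is
the denominator of $y$. This map preserves size and fixes all partitions of
size less than $ez$, so only finitely many $y$ have any effect on partitions of
a given size.

\begin{cory}\label{compose}
If $A\geqslant B$ are arm sequences, then there is a unique isomorphism
$\rg A\to\rg B$. It is given by applying $\reg_y$ for all $y$ separating $A$
and $B$, in decreasing order.
\end{cory}

\begin{proof}
Fix $n\in\bbn$. A partition of size at most $n$ has hooks of length at most
$n$, and its addable and removable nodes have contents in $[-n,n]$. So the
subgraph of a crystal $\rg C$ on such partitions depends only on
$C_1,\dots,C_n$.

If $C\geqslant D$ are arm sequences with $C_t>D_t$, then $y=C_t/t$ lies in
$[1,e-1]$ and separates them, because $C_t>A^{y-}_t$ and $A^{y+}_t>D_t$. So if
$y_1>\dots>y_k$ are the numbers separating $A$ and $B$ with denominator at most
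$n$, then the two sequences in each of the pairs
\[
(A,A^{y_1+}),\quad(A^{y_1-},A^{y_2+}),\quad\dots,\quad(A^{y_k-},B)
\]
agree in their first $n$ terms. (When $k=0$ there is just the pair $(A,B)$.) By
Theorem~\ref{main}, the stated map is therefore an isomorphism between the
subgraphs on partitions of size at most $n$, and $n$ was arbitrary. Uniqueness
follows from Proposition~\ref{crystal}(2), since an isomorphism must fix
$\varnothing$ and commute with each $\ff i$.
\end{proof}

\section{The Mullineux map}

A partition is \emph{$e$-regular} if no positive part occurs $e$ or more times.
When $e$ is prime these partitions label the simple modules for the symmetric
groups in characteristic $e$, and the \emph{Mullineux map} $\mule$ records how
the labels change on tensoring with the sign representation. For general $e$
there is an analogous definition using Iwahori--Hecke algebras.

We quote the following theorem of Kleshchev \cite{kles}, extended to all $e$ by
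Brundan \cite{brun}. Define operators $\ff i$ on $e$-regular partitions as
above, but listing the addable and removable $i$-nodes from top to bottom. Then
\begin{equation}\label{kb}
\la=\ff{i_1}\cdots\ff{i_n}\varnothing\quad\Longrightarrow\quad
\mule(\la)=\ff{-i_1}\cdots\ff{-i_n}\varnothing.
\end{equation}

\begin{cory}[Fayers]
If $\la$ is $e$-regular, then $\mule(\la)$ is obtained from $\la'$ by applying
$\reg_y$ for all $y\in[1,e-1]\cap\bbq$, in decreasing order.
\end{cory}

\begin{proof}
First we check that the crystal in \eqref{kb} is $\rg{A^{1-}}$, where
$A^{1-}_t=t-1$. A partition which is not $e$-regular has a hook of length $e$
and arm length $0$. Conversely, if $\nu$ is $e$-regular, then
$\nu'_c-\nu'_{c+m}\leqslant(e-1)m$ for all $c\geqslant1$ and $m\geqslant0$, so
a hook with arm length $t-1$ has length less than $et$. If $p$ and
$q=p+(m-et,m)$ are addable or removable nodes of $\nu$ with $t>0$, the same
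inequality gives $et-m\leqslant(e-1)m+1$. Hence $m\geqslant t$ and $p\prec q$,
so the signature is indeed read from top to bottom.

Conjugation negates contents, and turns depth for $y=1$ into depth for $y=e-1$.
It also turns a hook of length $et$ and arm length $t-1$ into one with arm
length $(e-1)t$. So it is a bijection $\rg{A^{1-}}\to\rg{A^{(e-1)+}}$ which
turns $\ff i$ into $\ff{-i}$. Writing $\la=\ff{i_1}\cdots\ff{i_n}\varnothing$
in $\rg{A^{1-}}$, we get $\la'=\ff{-i_1}\cdots\ff{-i_n}\varnothing$ in
$\rg{A^{(e-1)+}}$. By \eqref{kb}, the isomorphism
$\rg{A^{(e-1)+}}\to\rg{A^{1-}}$ of Corollary~\ref{compose} sends $\la'$ to
$\mule(\la)$.
\end{proof}

\end{document}
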